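# Automorphism groups of abelian 2-groups: elementary equivalence and isomorphism

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Known results

For an abelian $p$-group $A$, let $r(A)$ be the larger of the ranks of its divisible part and of a basic subgroup. Let $\mathrm{Th}_2^\kappa(A)$ be its second-order theory, with relation variables restricted to size at most $\kappa$. Bunina and Mikhalev [BM, Theorem 1] proved that for infinite abelian $p$-groups,

$$\operatorname{End}A\equiv\operatorname{End}A'\ \Longrightarrow\ \mathrm{Th}_2^{r(A)}(A)=\mathrm{Th}_2^{r(A')}(A').$$

After further work of Roizner (see [Ro]), Bunina, Mikhalev and Roizner [BMR] obtained a necessary and sufficient second-order criterion for $\operatorname{End}A\equiv\operatorname{End}A'$. They also showed that **for $p\ge3$** the same criterion characterizes $\operatorname{Aut}A\equiv\operatorname{Aut}A'$; see [Bu, Theorem 1.1].

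The classical isomorphism theorem has the same restriction. Leptin [Le] for $p\ge5$, and Liebert [Li] for $p\ge3$, proved that $\operatorname{Aut}A$ determines $A$. For $p=2$, involutions no longer correspond to direct decompositions. Both the isomorphism problem and the elementary problem for $p=2$ are recorded as open in [Bu, §1].

### New results

We solve both problems.

**Theorem 1.** *Let $A$ and $A'$ be nonzero abelian 2-groups. Then:*

*(a) $\operatorname{Aut}A\equiv\operatorname{Aut}A'$ if and only if $\operatorname{End}A\equiv\operatorname{End}A'$;*

*(b) $\operatorname{Aut}A\cong\operatorname{Aut}A'$ if and only if $A\cong A'$.*

The zero group must be excluded because $\operatorname{Aut}(\mathbb Z/2)$ is trivial. Together with the results above, Theorem 1 gives the following.

**Corollary 2.** *For every prime $p$, the conclusion of the Bunina–Mikhalev theorem already follows from $\operatorname{Aut}A\equiv\operatorname{Aut}A'$. For nonzero groups, the criterion of [BMR] and the Leptin–Liebert theorem hold for every prime.*

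Theorem 1 is proved in ZFC. It does not use the main theorems of [BM] or [BMR], which enter only in Corollary 2. (The proof in [BM] assumes the continuum hypothesis in some cases.)

### Quoted results and conventions

Besides standard facts on abelian $p$-groups [Fu], we use four results.

* **Baer–Kaplansky** [Fu]. Abelian $p$-groups with isomorphic endomorphism rings are isomorphic.
* **Mills** [Mi]. Finite abelian groups with isomorphic holomorphs are isomorphic.
* **Zelinsky** [Ze]. Every endomorphism of an infinite-dimensional vector space is a sum of two automorphisms.
* **Shelah** ([Sh]; in this form, [BM, Theorem 3.1]). If $V$ has infinite dimension $\kappa$ over $\mathbb F_2$, then a single formula defines, as its parameters vary, every nonempty subset of $\operatorname{End}V$ of size at most $\kappa$.

Throughout, $E=\operatorname{End}A$ and $G=\operatorname{Aut}A$. We write $\mathbb Z_2$ for the 2-adic integers, $Z\le G$ for the group of scalar automorphisms, and $C$ for centralizers. The bracket is always $[x,y]=xy-yx$.

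If $x\in E$ is locally nilpotent, then $1+x\in G$. This applies when $x\in2E$ and when $xA[2]=0$.

"Definable" means first-order definable, by formulas that can be chosen to be the same for the two groups being compared.

## 2. Groups with an unbounded basic subgroup

In this section $A$ has an unbounded basic subgroup. We interpret $E$ in $G$, starting from the elements of $G$ that commute with all their conjugates.

### 2.1. Notation

Fix a basic subgroup $B=\bigoplus_{j\in\Omega}\langle b_j\rangle$, where $b_j$ has order $2^{n_j}$. Put $A^1=\bigcap_k2^kA$.

Homomorphisms from $B$ to bounded groups extend uniquely to $A$. In particular we have coordinate maps $f_j:A\to\mathbb Z/2^{n_j}$. If $a\in A[2^k]$ and $n_j\ge k$, then $2^{n_j-k}$ divides $f_j(a)$. For each $a$ and $n$, only finitely many $j$ with $n_j\le n$ have $f_j(a)\ne0$.

For $a\in A[2^k]$ and $f:A\to\mathbb Z/2^k$, let $a\otimes f$ be the endomorphism $c\mapsto f(c)a$.

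For $m\ge k\ge1$, let $H(k,m)$ be the group of homomorphisms $A\to\mathbb Z/2^k$ that kill $A[2^m]$. The phrase **for high $f$** means "for all $f\in H(k,m)$, once $m$ is large enough". We use three facts.

* $H(k,m)E\subseteq H(k,m)$. Hence $s=a\otimes f$ satisfies $sEs=0$ when $f\in H(k,m)$.
* $H(k,m)$ contains the surjection $f_j\bmod 2^k$ whenever $n_j\ge k+m$.
* *Lifting.* If $k\le n\le m$, every $h\in H(k,m+n)$ is the reduction of an element of $H(n,m)$. Indeed, send $b_j$ to $0$ when $n_j\le m+n$, and lift the other values $h(b_j)$ arbitrarily.

Put $w_j=2^{n_j-1}b_j$, and define $\varepsilon_j:A[2]\to\mathbb F_2$ by $f_j(w)=2^{n_j-1}\varepsilon_j(w)$. For a finite $F\subseteq\Omega$, an integer $n\ge\max_{j\in F}n_j$, and an index $l$ with $n_l\ge2n$, put

$$d_{F,l}=\sum_{j\in F}2^{n_l-n_j}b_l\otimes f_j.$$

This map kills $2^nA$ and has image in $2^nA$, so $d_{F,l}Ed_{F,l}=0$. On $A[2]$ it is $w\mapsto\sum_{j\in F}\varepsilon_j(w)w_l$.

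### 2.2. Elements commuting with their conjugates

Let $S=\{x\in E:xGx=0\}$.

**Lemma 3.**

*(a) An element $u\in G$ commutes with all its conjugates if and only if $u=\lambda(1+x)$ with $\lambda\in Z$ and $x\in S$. This expression is unique.*

*(b) If $x\in S$ and $k\ge1$, then $fx=0$ for high $f:A\to\mathbb Z/2^k$.*

*(c) The centre of $G$ is $Z$.*

*Proof.* The "if" in (a) is clear. Suppose $u$ commutes with its conjugates, and let $R$ be the $\mathbb Z_2$-algebra they generate. It is commutative and invariant under conjugation. For $z\in R$ and $s=a\otimes f$ with $f\in H(n,m)$,

$$[z,s]=(1-s)z(1+s)-z\in R. \tag{1}$$

We first find $\lambda\in\mathbb Z_2$ such that $u-\lambda$ has the property in (b).

*Case 1: some $2^k$ kills all the elements $[u,s]$ in (1).* Given $n$, choose $f\in H(n,n)$ and $b$ with $f(b)=1$. Evaluating $2^k[u,a\otimes f]=0$ at $b$ gives $2^kua=f(ub)2^ka$ for all $a\in A[2^n]$. Thus $u$ acts on $2^kA$ as a 2-adic integer $\lambda$. The image of $u-\lambda$ lies in $A[2^k]$, which suffices.

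*Case 2: otherwise.* Then $R$ contains elements of arbitrarily large finite additive order. Given $k$, choose such a $z\in R$ and $a\in A$ with $za$ of order $2^k$. Let $a$ have order $2^n$, and take $m\ge n$ with $2^mz=0$.

For $f\in H(n,m)$ we have $fz=0$, so (1) gives $za\otimes f\in R$. This element commutes with $u$:

$$uza\otimes f=za\otimes fu.$$

Taking one surjective $f$ gives $uza=\lambda_kza$ for an integer $\lambda_k$. Then $fu\equiv\lambda_kf\pmod{2^k}$ for all $f\in H(n,m)$. By lifting, $H(k,m+n)(u-\lambda_k)=0$. Reducing a high surjection onto $\mathbb Z/2^{k+1}$ shows $\lambda_{k+1}\equiv\lambda_k\pmod{2^k}$. Take $\lambda=\lim\lambda_k$.

Now put $x=u-\lambda$, and let $x'$ be a conjugate of $x$. For $a\in A$ and a high surjection $f$, the element $s=a\otimes f$ satisfies $sx=sx'=0$. By (1), $xs\in R$. Hence $x'xs=xsx'=0$, so $x'xa=0$. This proves $x\in S$.

Since $x^2=0$, the scalar $\lambda$ is a unit, and $u=\lambda(1+\lambda^{-1}x)$. As $\mathbb Z_2$ embeds in $E$, there is only one scalar $\lambda$ with $u-\lambda$ nilpotent. This proves (a). Taking $u=1+x$ gives (b).

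If $u$ is central, then $xs=sx=0$ above, so $x=0$. This proves (c). ∎

We identify $S$ with the definable set $\{Z(1+x):x\in S\}\subseteq G/Z$. For $x,y\in S$ we have $xyx=x(1+y)x-x^2=0$, and consequently

$$(1+x)(1+y)(1-x)(1-y)=1+[x,y].$$

Also $[x,y]=x-(1+y)x(1-y)\in S$. Thus the bracket and the conjugation action on $S$ are definable. So is $S_2=\{x\in S:2x=0\}$, because $(1+x)^2=1+2x$.

By Lemma 3(b), for $x\in S$ and $a\in A$,

$$[x,a\otimes f]=xa\otimes f\quad\text{for high }f. \tag{2}$$

### 2.3. Separating left from right

Put $W_h=(2^hA)[2]$, $W=W_1$ and $V=A/(2A+A[2])$. The *$G$-span* of a set is the smallest $G$-invariant subgroup containing it. Every $y\in S$ kills the $G$-span of $yA$.

**Lemma 4.**

*(a) The $G$-invariant subspaces of $A/2A$ are the spans $U_n$ of $\{b_j:n_j\le n\}$, for $0\le n\le\infty$.*

*(b) A $G$-invariant subgroup of $A[2]$ is either some $W_h$ or is contained in $A^1$.*

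*(c) Every $y\in S$ maps $A[2]$ into $W$.*

*Proof.* (a) Let $v\ne0$, and let $b_j$ have the largest order among the basis elements occurring in $v$. If $i\ne j$ and $n_i\le n_j$, then $1+b_i\otimes f_j$ sends $v$ to $v+b_i$. So the $G$-span of $v$ is $U_{n_j}$.

(b) An element $w\in A[2]$ of finite height $h$ has the form $2^hb$ with $A=\langle b\rangle\oplus A_1$. The automorphisms fixing $A_1$ and sending $b$ to $b+b'$, where $b'\in A_1[2^{h+1}]$, show that the $G$-span of $w$ is $W_h$.

(c) If $w\in A[2]$ and $yw$ had height $0$, then $y$ would kill its $G$-span $A[2]$. This contradicts $yw\ne0$. ∎

Define the two *sides*

$$\mathcal K=\{y\in S:yW=0\},\qquad \mathcal I=\{y\in S:yA\subseteq2A+A[2]\},$$

and the ideals

$$M_{\mathcal K}=\operatorname{Hom}(V,A[2]),\qquad M_{\mathcal I}=\operatorname{Hom}(A/2A,W),\qquad M=\operatorname{Hom}(V,W).$$

These ideals have square zero, so they lie in $S_2$.

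**Lemma 5.** *There are a nonempty definable set of parameters and two formulas which, for each such parameter, define either $(\mathcal K,\mathcal I)$ or $(\mathcal I,\mathcal K)$. Moreover, one and the same formula defines $M_{\mathcal K}$ from $\mathcal K$ and $M_{\mathcal I}$ from $\mathcal I$.*

*Proof.* If $x\in S_2$, then $M_{\mathcal K}x=0=xM_{\mathcal I}$. Hence $x$ commutes with both ideals exactly when $xA[2]=0$ and $xA\subseteq2A$, that is, when $x\in M$. Since $M$ annihilates $S_2$ on both sides, $M=C_{S_2}(S_2)$. So $M$ is definable.

For $y\in S$ we have $yMy=0$, so $y$ induces zero on $W$ or on $V$. Thus $S=\mathcal K\cup\mathcal I$. For $m\in M$ we have $[y,m]=-my$ if $y\in\mathcal K$, and $[y,m]=ym$ if $y\in\mathcal I$. In particular $\mathcal K\cap\mathcal I=C_S(M)$.

As parameters take the elements $c\in S\setminus C_S(M)$ with $2^Nc=0$. Here $N$ is fixed large enough that such elements exist in both groups being compared. For example, take $b_j\otimes f$ with $n_j\ge2$ and $f$ a high surjection.

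We claim that $y\in S\setminus C_S(M)$ lies on the side opposite to $c$ if and only if

$$[c,[y,M]]\ne0\quad\text{and}\quad[y,[c,M]]\ne0.$$

For opposite sides, both sets are $cMy$ or both are $yMc$, and they are nonzero.

If $c,y\in\mathcal K$, the $G$-spans of $cV$ and $yV$ are comparable by Lemma 4(a). So $cy$ or $yc$ vanishes on $V$, and one of the two sets is zero.

Suppose $c,y\in\mathcal I$. If $yW\subseteq A^1$, then $cyW=0$ because $2^Nc=0$. Otherwise the $G$-spans of $yW$ and $cW$ are comparable by Lemma 4(b), so $cy$ or $yc$ vanishes on $W$. This proves the claim and the first assertion.

For $x,x'\in S_2$ and $y\in S$, Lemma 4(c) gives $xyx'=x'yx=0$. Hence

$$[x,[x',y]]=xx'y+yx'x.$$

If $y\in\mathcal K$, the second term vanishes. The images of the maps $x'y$ with $y\in\mathcal K$ cover $A[2]$. So $[x,[S_2,\mathcal K]]=0$ exactly when $x\in M_{\mathcal K}$.

If $y\in\mathcal I$, the first term vanishes. The second vanishes too when $xA\subseteq2A$. If instead $xa\notin2A$, take $n_j\ge2$, $y=d_{\{j\},l}$, and $x'\in M_{\mathcal I}$ with $x'xa=w_j$. Then $yx'xa\ne0$. So $[x,[S_2,\mathcal I]]=0$ exactly when $x\in M_{\mathcal I}$. ∎

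### 2.4. The sides can be confused only if they can be interchanged

**Lemma 6.** *Suppose $A'$ also has an unbounded basic subgroup and $(G,\mathcal I,\mathcal K)\equiv(G',\mathcal K',\mathcal I')$. Then some automorphism of $G$ interchanges $\mathcal K$ and $\mathcal I$.*

*Proof.* We exhibit two first-order properties that $(\mathcal K,M_{\mathcal I})$ has for every group in this section. By the hypothesis and Lemma 5, they then hold for $(\mathcal I,M_{\mathcal K})$ in $G$.

*Step 1: $A^1=0$.* For $0\ne m\in M_{\mathcal I}$, let $N(m)$ be the set of $y\in\mathcal K$ commuting with all conjugates of $m$. These are the $y$ whose image in $A/2A$ lies in the largest $U_n$ killed by $m$. Every proper $U_n$ occurs in this way, and the maps $b_j\otimes f$ distinguish different ones.

Hence the sets $N(m)$ form a chain of type $\omega$. The first property is this: they are linearly ordered, each has an immediate successor, and each except the least has an immediate predecessor.

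On the other side, for $0\ne m\in M_{\mathcal K}$, the corresponding set is

$$N^*(m)=\{y\in\mathcal I:y\text{ kills the }G\text{-span of }mA\}.$$

Those with $mA\not\subseteq A^1$ are the annihilators in $\mathcal I$ of the subgroups $W_h$. They form an increasing chain, and the maps $d_{\{j\},l}$ show that it has no largest member.

Suppose $A^1\ne0$. The sets $N^*(m)$ with $mA\subseteq A^1$ lie above this whole chain. There is no least one among them, since it would have no immediate predecessor. So there is a strictly decreasing sequence $N^*(m_0)\supset N^*(m_1)\supset\cdots$.

As $V$ is infinite-dimensional, some $m\in M_{\mathcal K}$ has image $\sum_km_kA$. Then $N^*(m)=\bigcap_kN^*(m_k)$ has no immediate successor, a contradiction.

*Step 2: $A$ is torsion-complete with finite Ulm invariants.* The second property is:

> If $x_1,x_2,z\in M_{\mathcal I}$ and $C_{\mathcal K}(x_1)\subseteq C_{\mathcal K}(z)$, then there is $z'\in M_{\mathcal I}$ such that, for all $y_1,y_2\in\mathcal K$, the equality $[x_1,y_1]=[x_2,y_2]$ implies $[z,y_1]=[z',y_2]$.

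To verify it, note that here $[x,y]=xy$. By (2), the hypothesis gives $\ker x_1\subseteq\ker z$. So $z=\zeta x_1$ for a linear map $\zeta:W\to W$, and $z'=\zeta x_2$ works.

Now apply this property to $(\mathcal I,M_{\mathcal K})$, where $[x,y]=-yx$. Let $j_0,j_1,\dots$ be distinct indices with $n_{j_k}$ unbounded. Let $v_0,v_1,\dots$ be part of a basis of $V$. Define $x_1,x_2,z\in M_{\mathcal K}$ by

$$x_1v_k=w_{j_k}+w_{j_{k+1}},\qquad x_2v_k=w_{j_k},\qquad zv_0=w_{j_0},$$

with all other values on the basis equal to zero.

If $yx_1=0$, then $yw_{j_0}=yw_{j_k}$ for all $k$, so $yw_{j_0}\in A^1=0$. Thus the hypothesis holds, and we obtain $z'$. Put $w=z'v_0$.

Taking $y_1=d_{\{j_0,\dots,j_k\},l}$ and $y_2=d_{\{j_k\},l}$ gives $\varepsilon_{j_k}(w)=1$. Taking $y_1=0$ and $y_2=d_{\{j\},l}$ gives $\varepsilon_j(w)=0$ for every other $j$. So $\{j_0,j_1,\dots\}$ is the support of an element of $A[2]$.

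A support contains only finitely many $j$ with a given value of $n_j$. Since the sequence was arbitrary, each value of $n_j$ occurs only finitely often in $\Omega$. It also follows that every subset of $\Omega$ is a support.

As $A^1=0$, the coordinates embed $A$ as a pure subgroup of the torsion part $\overline B$ of $\prod_j\langle b_j\rangle$. We have shown that $A[2]=\overline B[2]$. Hence $A=\overline B$.

*Step 3.* The symmetric pairing

$$\langle a,a'\rangle=\sum_j2^{-n_j}f_j(a)f_j(a')\in\mathbb Q/\mathbb Z$$

has only finitely many nonzero terms. It identifies $A=\overline B$ with its group of characters of finite order. Transposition is therefore an involutory anti-automorphism of $E$.

The subgroups $W$ and $2A+A[2]$ are each other's annihilators. The automorphism $g\mapsto(g^t)^{-1}$ acts on $S$ by $x\mapsto-x^t$, so it interchanges the sides. ∎

**Corollary 7.** *If $G\equiv G'$, then $(G,\mathcal K,\mathcal I)\equiv(G',\mathcal K',\mathcal I')$. The same holds with $\cong$ in place of $\equiv$.*

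*Proof.* By Lemma 5, each sentence true in $(G',\mathcal K',\mathcal I')$ holds in $(G,\mathcal K,\mathcal I)$ or in $(G,\mathcal I,\mathcal K)$. Taking conjunctions, one of these two structures satisfies all such sentences. Likewise, an isomorphism $G\to G'$ preserves or interchanges the sides. Lemma 6 deals with the interchanged case. ∎

From now on we work in $(G,\mathcal K,\mathcal I)$ without parameters.

### 2.5. Maps with cyclic image

Let $\mathcal K_0=\{[y,y']:y,y'\in\mathcal K\}$. By Lemma 4(c), its elements kill $A[2]$. In particular $\mathcal K_0\subseteq\mathcal K$.

For $a\in A[2^k]$ and high $f$, we have $a\otimes f\in\mathcal K_0$. Indeed, take $n_j\ge2k$ and lift $f$ to a high $\tilde f:A\to\mathbb Z/2^{n_j}$. Then

$$a\otimes f=\bigl(a\otimes(f_j\bmod2^k)\bigr)(b_j\otimes\tilde f), \tag{3}$$

and the product in the other order is zero.

Let $T$ be the set of elements of $\mathcal K_0$ with finite cyclic image, including $0$. For $x,s\in T$, say that **$s$ covers $x$** if $xsA=xA$. In that case $sxs=0$ gives $sx=0$, so $xs=[x,s]\in T$.

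**Lemma 8.** *The set $T$ and the covering relation are definable.*

*Proof.* For $x\in S$ and $m\in M_{\mathcal K}$, write $x\preceq m$ if $C_{\mathcal K_0}(x)\subseteq C_{\mathcal K_0}(m)$. By (2), this implies $\ker x\subseteq\ker m$. The converse holds for $x\in M_{\mathcal K}$, because $[m,y]=my$ for all $m\in M_{\mathcal K}$ and $y\in\mathcal K_0$.

We can therefore define equality of kernels in $M_{\mathcal K}$. We can also define its rank-one elements, as the nonzero elements with maximal kernel.

Fix $x\in S$. Call a subgroup *repeated* if it is the kernel of two distinct rank-one elements of $M_{\mathcal K}$, both of the form $[x,y]$ with $y\in S$. We claim that $xA$ is cyclic or quasicyclic if and only if there is at most one repeated subgroup.

If $xa$ and $xa'$ are distinct elements of order 2, then (2) shows that $\ker(f_j\bmod2)$ is repeated whenever $n_j$ is large.

Conversely, suppose $xA$ is cyclic or quasicyclic. At most one subgroup of index 2 in $A$ contains $\ker x$. If $m=[x,y]$ has rank one and $c\in\ker x\setminus\ker m$, then $mc=xyc$ is the unique element of order 2 in $xA$. Such an $m$ is determined by its kernel. This proves the claim.

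Now let $0\ne x\in\mathcal K_0$ have cyclic or quasicyclic image. If the image is quasicyclic, no rank-one $m$ satisfies $x\preceq m$. If it has order $2^k$, then $2^{k-1}x\in M_{\mathcal K}$, and the rank-one $m$ with $x\preceq m$ are exactly those with kernel $\ker(2^{k-1}x)$. This defines $T$.

For such an $m$, an element $s\in T$ covers $x$ exactly when $[m,s]=ms\ne0$. ∎

### 2.6. Recovering the ring

Let $\mathfrak A$ be the two-sorted structure consisting of the groups $G$ and $A$, with two further relations:

* $a'=xa$, where $x\in S$ is named by any element of $Z(1+x)$;
* $\Gamma(g;a,c;a',c')$, meaning that $(a',c')=(\lambda ga,\lambda gc)$ for some $\lambda\in Z$.

**Lemma 9.** *Every relation on $G$ definable in $\mathfrak A$ is definable in $(G,\mathcal K,\mathcal I)$, by a translation independent of $A$.*

*Proof.* Let $P_r$ be the set of $Z$-orbits of $r$-tuples from $A$. Equivalently, $P_r$ is the set of cyclic subgroups of $A^{\oplus r}$. We first interpret $P_r$.

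Let $T_r$ be the definable set of tuples $\bar t=(x_1s,\dots,x_rs)$, where $x_i,s\in T$ and $s$ covers each $x_i$. As a map $A\to A^{\oplus r}$, such a tuple has cyclic image, so it names an element of $P_r$.

Every element of $P_r$ is named. Indeed, (3) with $n_j$ large shows that $\bar a\otimes f\in T_r$ for every high surjection $f$.

If $s$ covers all entries of $\bar t$, then $\bar ts$ and $\bar t$ have the same image. This is because some coordinate projection is injective on the cyclic 2-group $\bar tA$.

Conversely, suppose $\bar tc=\bar t'c'$ generates both images. For a high surjection $f$, the maps $s=c\otimes f$ and $s'=c'\otimes f$ cover the respective entries, and $\bar ts=\bar t's'$. Thus two tuples name the same element exactly when $\bar ts=\bar t's'$ for some covering $s,s'$. This interprets $P_r$.

The maps between the sets $P_r$ obtained by selecting coordinates are definable. So are the atomic relations of $\mathfrak A$:

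* Equality of coordinates is equality of entries.
* For $\bar t\in T_3$ we have $t_1t_2=0$. Hence $a_1+a_2=a_3$ exactly when $(1+t_1)(1+t_2)\in Z(1+t_3)$. The scalar here must be $1$, because the $t_i$ have finite image.
* Conjugation on $T_2$ induces the natural action of $G$ on $P_2$. This defines $\Gamma$.
* $a'=xa$ exactly when the orbit of $(a,a')$ has a name $(t,t')$ such that $[x,ts]=t's$ for every $s$ covering $t$ and $t'$.

To check the last item, suppose first that $a'=xa$. Use the name $(a\otimes f,a'\otimes f)$ with $f$ high. Then $tsx=0$ for every $s$, by Lemma 3(b), and the condition holds. Conversely, write $(a,a')=(tc,t'c)$ and take $s=c\otimes f$ with $f$ a high surjection. Then (2) gives $a'=xa$.

Finally, $Z$ acts by automorphisms of $\mathfrak A$ that fix the sort $G$ pointwise. A formula with $r$ free variables of sort $A$ therefore depends only on their orbit in $P_r$. Induction on formulas now gives the translation, with the projection $P_{r+1}\to P_r$ used for quantifiers over $A$. ∎

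**Proposition 10.** *The ring $E$ is interpretable in $(G,\mathcal K,\mathcal I)$, by formulas independent of $A$.*

*Proof.* It suffices to find one formula of $\mathfrak A$ which, with suitable parameters from $G$, defines the graph of any given endomorphism. The set of parameter tuples that define endomorphisms is then definable in $\mathfrak A$. So are equality, sum and composition of these endomorphisms, and Lemma 9 applies.

*Automorphisms.* Put

$$x=\sum_{j\in\Omega}2^{\lceil n_j/2\rceil}b_j\otimes f_j.$$

The terms with $n_j\ge2k$ vanish on $A[2^k]$, so the sum is finite on each element. Its image is unbounded. For $\psi\in E$, the element $f_j(\psi b_i)b_j$ is killed by $2^{\min(n_i,n_j)}$. Hence $xEx=0$.

For $g\in G$, both $x$ and $x'=gx$ lie in $S$. The formula

$$\forall c\ \ \Gamma(g;a,xc;a',x'c)$$

defines $a'=ga$. Indeed, choose $c$ such that $xc$ has order at least that of $a$. Any scalar fixing $gxc$ then fixes $ga$.

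Consequently, one formula defines all maps of the form

$$(g_1-1)+(g_2-1)(g_3-1),\qquad g_i\in G. \tag{4}$$

*Endomorphisms.* We construct $y_0,\dots,y_3\in E$ such that $A=\sum y_iA$ and every element of each $Ey_i$ has the form (4). This finishes the proof, because any $\varphi\in E$ is then defined by

$$a'=\varphi a\iff\exists c_0,\dots,c_3\ \Bigl(a=\sum y_ic_i\ \wedge\ a'=\sum(\varphi y_i)c_i\Bigr).$$

Take $y_0=2$. Every element of $Ey_0$ is locally nilpotent, so it has the form $g-1$.

Choose $m$ for which $\{j:n_j>m\}$ has the least possible cardinality $\mu$. Pair off all but finitely many of the $b_j$ with $n_j\le m$, each pair having equal orders. This gives a direct summand $X\oplus X$ of $A$. Let $y_1,y_2$ be the orthogonal projections onto the two copies of $X$.

Write $y_1=uv$ with $u\in y_1Ey_2$ and $v\in y_2Ey_1$. For $\psi\in E$,

$$\psi y_1=(1-y_1)\psi y_1+(y_1\psi u)v.$$

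The elements $(1-y_1)\psi y_1$, $y_1\psi u$ and $v$ have square zero, so this has the form (4). The same applies to $y_2$.

The set $\Omega_0$ of all unpaired indices has cardinality $\mu$, and every set $\{j:n_j\ge n\}$ has cardinality at least $\mu$. By recursion along a well-order of type $\mu$, choose an injection $\iota:\Omega_0\to\Omega$ with $n_{\iota(j)}\ge2n_j$. Following Szele's construction of an endomorphism onto a basic subgroup, put

$$y_3=\sum_{j\in\Omega_0}b_j\otimes f_{\iota(j)}.$$

The terms with $n_{\iota(j)}\ge2k$ vanish on $A[2^k]$. So $y_3$ is well defined and kills $A[2]$. Every element of $Ey_3$ is therefore locally nilpotent.

Finally, $\sum y_iA\supseteq2A+B=A$. ∎

## 3. Groups with a bounded basic subgroup

Now $A=B\oplus D$ with $B$ bounded and $D$ divisible. Write $C_i=\mathbb Z/2^i$ and $C_\infty=\mathbb Z(2^\infty)$. Then $A=\bigoplus_iX_i$, where $X_i$ is a direct sum of $\kappa_i$ copies of $C_i$, and only finitely many $\kappa_i$ are nonzero.

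### 3.1. The linear quotients

Put $V_i=X_i[2]$. Intrinsically, $V_i\cong(2^{i-1}A)[2]/(2^iA)[2]$ for finite $i$, and $V_\infty=D[2]$.

A composite $X_i\to X_j\to X_i$ with $j\ne i$ kills $V_i$, so it lies in $2\operatorname{End}X_i$. Taking diagonal blocks therefore gives a surjective ring homomorphism $E\to\prod_i\operatorname{End}V_i$.

Its kernel $J$ satisfies $J^c\subseteq2E$ for some $c$, since every long enough path through the blocks repeats an index. So the elements of $J$ are locally nilpotent, and

$$G/(1+J)\cong\prod_i\mathrm{GL}(V_i).$$

**Lemma 11.** *There is an absolute constant $k$ with the following property. If $V$ is an $\mathbb F_2$-space and $1\ne g\in\mathrm{GL}(V)$, then some product $h$ of at most $k$ conjugates of $g^{\pm1}$ has order 3 and satisfies $\dim(h-1)V=2$. Such an $h$ is not a cube.*

*Proof.* In dimension 2 the group is $S_3$, and the first assertion is clear. In higher dimension, the commutator of $g$ with a suitable transvection is a nontrivial product of two transvections. It lies in a subgroup $\mathrm{GL}_d(2)\oplus1$ with $d\in\{3,4\}$. These two finite groups are simple, which gives $k$.

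A cube root of $h$ would act with order 9 on the plane $(h-1)V$, which is impossible. ∎

**Lemma 12.** *The theory of $\operatorname{Aut}A$ determines whether the basic subgroup of an abelian 2-group $A$ is bounded.*

*Proof.* If it is unbounded, the elements $1+a\otimes f$ of §2 commute with all their conjugates and have arbitrarily large 2-power order.

Suppose $2^NB=0$, and let $u$ have 2-power order and commute with its conjugates. Its normal closure is a 2-group, so Lemma 11 gives $u\in1+J$. Hence $u^{2^c}\in1+2E$, and

$$v=u^{2^{c+N+1}}\in1+2^{N+2}E.$$

Thus $v$ fixes $B$. It also fixes $D$, because the group $1+4\operatorname{End}D$ is torsion-free. So $v=1$, and the orders of such elements $u$ are bounded. ∎

Let $\mathcal O=\mathbb Z_2[\omega]$, where $\omega^2+\omega+1=0$. This is a discrete valuation ring with prime element 2, and $1-\omega$ is a unit in it.

An element $\sigma\in G$ of order 3 gives a decomposition $A=X_\sigma\oplus A_\sigma$. Here $A_\sigma$ is its fixed subgroup, and $X_\sigma=(\sigma-1)A$ is an $\mathcal O$-module with $\omega$ acting as $\sigma$. Moreover,

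$$C_G(\sigma)=\operatorname{Aut}_{\mathcal O}X_\sigma\times\operatorname{Aut}A_\sigma.$$

The module $X_\sigma$ is a direct sum of modules $\mathcal O\otimes C_i$. The index $i$ occurs exactly when $\sigma$ acts nontrivially on $V_i$. Say that $\sigma$ has **type $i$** if only $i$ occurs. Elements of type $i$ exist exactly when $\kappa_i\ge2$.

**Lemma 13.** *For each $i$, the quotient $G\to\mathrm{GL}(V_i)$ is definable. Hence, if $G\equiv G'$, then for each $i$ the cardinals $\kappa_i,\kappa_i'$ are equal, or both infinite, or both at most 1.*

*Proof.* Every element of $1+J$ is a cube, by the binomial series. By Lemma 11, $g\in1+J$ if and only if all products of at most $k$ conjugates of $g^{\pm1}$ are cubes. So $1+J$ is definable.

In $\prod_i\mathrm{GL}(V_i)$, the double centralizer of the conjugacy class of an involution is the product of the factors in which that involution is nontrivial. The minimal subgroups of this form are the nontrivial factors. It remains to determine the index $i$ of each factor.

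Let $\sigma$ have type $i$. The centre of $\operatorname{Aut}_{\mathcal O}X_\sigma$ consists of the scalars. To see this, commute with the maps multiplying a single summand by $\omega$, and with permutations of the summands.

There are elements $\tau\in G$ inverting $\sigma$. Any such $\tau$ acts on these scalars by Galois conjugation, and acts trivially on the centre of $\operatorname{Aut}A_\sigma$. So the $\tau$-fixed subgroup of the centre of $C_G(\sigma)$ has index

$$\bigl|(\mathcal O/2^i)^\times:(\mathbb Z/2^i)^\times\bigr|=3\cdot2^{i-1}$$

for finite $i$, and infinite index for $i=\infty$. Only finitely many indices $i$ occur in the two groups being compared, so formulas distinguish them. ∎

### 3.2. Finite groups

**Proposition 14.** *A nonzero finite abelian 2-group $A$ is determined by $G$.*

*Proof.* Write $A=\bigoplus\langle b_i\rangle$, where $b_i$ has order $2^{n_i}$ and $n=n_1$ is maximal. For $i\ne1$, consider the two maps

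$$b_1\mapsto b_i\qquad\text{and}\qquad b_i\mapsto2^{n-n_i}b_1,$$

each zero on the other generators. Let $\Delta$ be the set of these square-zero maps.

An endomorphism commuting with $\Delta$ is scalar: maps of the second kind show that it preserves $\langle b_1\rangle$, and maps of the first kind then determine it. Hence the centre of $G$ has order $2^{n-1}$, and $G$ determines $n$.

We also use the following observation. Adding a nonzero cyclic summand to a nonzero finite abelian 2-group strictly increases the order of its automorphism group.

*Case $n\le3$.* Lemma 13 determines $\kappa_n$, and leaves only the choice between 0 and 1 for the lower multiplicities. By the observation, $|G|$ settles this, except possibly for $n=3$ and $(\kappa_1,\kappa_2)=(1,0)$ versus $(0,1)$. The two orders are then

$$2^{2\kappa_3}|\operatorname{Aut}X_3|\qquad\text{and}\qquad2^{4\kappa_3+1}|\operatorname{Aut}X_3|,$$

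which differ.

*Case $n\ge4$.* Let $P$ be the centralizer of the set of involutions that commute with all their conjugates. We claim that $P=1+2E$.

The ideals $M_{\mathcal K}$ and $M_{\mathcal I}$, defined as in §2.3, have square zero and exponent 2. An element $g\in P$ commutes with both, so it acts trivially on $A[2]$ and on $A/2A$. Each matrix entry of $g-1$ is a multiple of an injective or a surjective map between cyclic groups, and must therefore be an even multiple. So $P\subseteq1+2E$.

Conversely, let $u$ be an involution commuting with its conjugates, and let $s\in\Delta$. Then $sus=\theta s$, where the integer $\theta$ is the $b_1$-coordinate of $usb_1$ or of $sub_1$, according to the kind of $s$.

Put $q=su-us$, so that $uq=-qu$. Since $u$ commutes with $(1+s)u(1-s)=u+q-\theta s$, we get

$$q(\theta-2u)=0.$$

Replacing $s$ by $-s$ gives $q(\theta+2u)=0$. Hence $4q=0$.

This holds for every $s\in\Delta$, so $4u$ is scalar. The description of $\theta$ now gives $4\theta\equiv0\pmod{2^n}$, and so $4\mid\theta$. Then $\theta-2u$ is twice a unit, which gives $2q=0$. Thus $2u$ is scalar, and $u$ commutes with $1+2E$. The claim follows.

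For $1\le k<n$, the $2^{k-1}$-th powers of elements of $P$ lie in $1+2^kE$ and include $1+2^k\Delta$. Their centralizer therefore consists of the automorphisms acting as scalars on $2^kA$. The restriction $G\to\operatorname{Aut}(2^kA)$ is onto, so this centralizer has index

$$|\operatorname{Aut}(2^kA)|/2^{n-k-1}.$$

Thus $G$ determines $|\operatorname{Aut}(2^kA)|$ for $0\le k<n$. By the observation, these numbers determine $\kappa_n,\kappa_{n-1},\dots,\kappa_1$ in turn. ∎

### 3.3. Finite rank

**Proposition 15.** *If $A,A'$ are nonzero abelian 2-groups of finite rank and $G\equiv G'$, then $A\cong A'$.*

*Proof.* The group $G$ is finite exactly when $D=0$, and then Proposition 14 applies. Otherwise $D$ and $D'$ have the same rank $r\ge1$, by Lemma 13. We must recover $B$.

Let $G_0=\operatorname{Hom}(B,D)\rtimes\operatorname{Aut}B$ be the finite normal subgroup fixing $D$ pointwise.

If $r=1$, then $G=\mathbb Z_2^\times\times G_0$, and $G_0$ is the holomorph of $\operatorname{Hom}(B,D)\cong B$. The torsion elements of $G$ form the finite group $\{\pm1\}\times G_0$. Elementary equivalence gives $\{\pm1\}\times G_0\cong\{\pm1\}\times G_0'$. By Krull–Schmidt, $G_0\cong G_0'$, and by Mills's theorem, $B\cong B'$.

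Let $r\ge2$. Choose $e\ge1$ such that all $e$-th powers centralize $G_0$, and likewise in $G'$. An element commuting with all $e$-th powers commutes with the $e$-th powers of the elementary matrices in $\operatorname{Aut}D=\mathrm{GL}_r(\mathbb Z_2)$, so it is scalar on $D$. Hence $ZG_0$ is the centralizer of the $e$-th powers, and is definable.

For $\sigma$ of type $\infty$,

$$\{g\sigma g^{-1}\sigma^{-1}:g\in ZG_0\}=1+\operatorname{Hom}(A/D,X_\sigma).$$

Indeed, these commutators are trivial on $D$ and on $A/X_\sigma$. Conversely, $g=1+h$ in the right side has commutator $1+(1-\sigma)h$, and $1-\sigma$ is invertible on $X_\sigma$.

As $\sigma$ varies, the smallest of these definable finite groups is isomorphic to $B\oplus B$. Hence $B\cong B'$. ∎

### 3.4. Infinite rank

The next lemma uses the classical geometry of transvections. Tolstykh [To] proves much more general results of this kind. We include a proof of the form we need.

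**Lemma 16.** *If $V$ is an infinite-dimensional $\mathbb F_2$-space, then $V$, with the actions of $\mathrm{GL}(V)$ and $\operatorname{End}V$, is uniformly interpretable in $\mathrm{GL}(V)$.*

*Proof.* A product of two transvections has order at most 4. Any other involution acts on some four-dimensional invariant direct summand as an involution of $\mathrm{SL}_2(4)\cong A_5$. Its product with a suitable conjugate therefore has order 5. So the transvections $1+a\otimes f$ are definable.

Two distinct transvections share $a$ or share $f$ exactly when their product is a transvection. Given such a pair, the transvections sharing a component with each of the two form the whole family with that $a$, or with that $f$.

These families interpret the disjoint union of the two orbits $V\setminus\{0\}$ and $V^*\setminus\{0\}$. In either orbit, the sum of two distinct vectors is the only other nonzero vector fixed by their common stabilizer. We have thus interpreted the unordered pair of modules $V,V^*$.

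On either module $X$, let $\mathcal E$ be the set of sums of two group elements. By Zelinsky's theorem, $\mathcal E$ is $\operatorname{End}V$ or the set of its transposes. Consider the statement:

> For every $t\in\mathcal E$, if $X$ is the only subspace $Y=\ker y$, $y\in\mathcal E$, with $t^{-1}Y\subseteq Y$, then $1+t$ is bijective.

It holds for $V$. Taking $Y=\bigcup_n\ker t^n$ shows that such a $t$ is locally nilpotent.

It fails for $V^*$. Make $V$ a free $\mathbb F_2[\xi]$-module and take $t=\xi^*$. The relevant kernels are annihilators $U^\perp$ of subspaces of $V$. The inclusion $t^{-1}U^\perp\subseteq U^\perp$ means $U\subseteq\xi U$, which forces $U=0$. But $1+t$ is not injective, since $1+\xi$ is not surjective.

This statement singles out $V$. ∎

**Proposition 17.** *Let $A,A'$ have bounded basic subgroups, and let $A$ have infinite rank. If $G\equiv G'$, then $A$ and $A'$ are equivalent in full second-order logic. If $G\cong G'$, then $A\cong A'$.*

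*Proof.* By Lemma 13, $\kappa_i$ and $\kappa_i'$ are infinite for the same indices $i$.

*Step 1: the finite multiplicities agree.* Take $\sigma$ of order 3 that is trivial on each finite $V_i$ and has a one-dimensional fixed space on each infinite $V_i$. Such elements exist, and they form a definable set by Lemmas 13 and 16. For each of them,

$$A_\sigma\cong A_0:=\bigoplus_{\kappa_i\text{ finite}}X_i\ \oplus\bigoplus_{\kappa_i\text{ infinite}}C_i.$$

Write $C_G(\sigma)=H\times\operatorname{Aut}A_\sigma$, where $H=\operatorname{Aut}_{\mathcal O}X_\sigma$.

The elements of order 3 in $H$ are definable from $\sigma$. They are the elements of order 3 in $C_G(\sigma)$ that act trivially on the $\sigma$-fixed subspace of every $V_i$. Their centralizer in $C_G(\sigma)$ has the form $Q=Y\times\operatorname{Aut}A_\sigma$ with $Y\le H$.

An element of $Y$ commutes with $1+(\omega-1)e$, and hence with $e$, for every idempotent $e\in\operatorname{End}_{\mathcal O}X_\sigma$. The module $X_\sigma$ is isomorphic to the direct sum of countably many copies of itself. In particular, its endomorphism ring is a $2\times2$ matrix ring, and so is generated by idempotents. Thus $Y$ is the group of central units of that ring.

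It follows that the centralizer of $Q$ in $C_G(\sigma)$ is the product of $H$ and the centre of $\operatorname{Aut}A_\sigma$. Commutators of its elements lie in $H$. They include every $y\in Y$, since $y$ is the commutator of $\operatorname{diag}(y^k)_{k\in\mathbb Z}$ and a shift.

So $Y$ is the set of these commutators that lie in $Q$. Hence $Q/Y\cong\operatorname{Aut}A_0$ is interpretable from any such $\sigma$, and $\operatorname{Aut}A_0\equiv\operatorname{Aut}A_0'$. Proposition 15 gives $A_0\cong A_0'$, so the finite multiplicities agree.

If $G\cong G'$, Lemmas 13 and 16 also give $V_i\cong V_i'$ whenever $\kappa_i$ is infinite. This proves the isomorphism assertion.

*Step 2: comparing infinite multiplicities.* Let $i\ne m$, with $\kappa_i$ and $\kappa_m$ infinite, and let $\lambda\le\kappa_m$ be infinite. We claim that $\lambda\ge\kappa_i$ if and only if the following holds:

> $(*)$ There are $\tau,\tau'$ of type $m$, with $(\tau-1)V_m$ and $(\tau'-1)V_m$ of cardinality at most $\lambda$, such that no element of type $i$ commutes with both.

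Suppose $\lambda<\kappa_i$, and let $\tau,\tau'$ satisfy the type and size conditions. Fix a decomposition of each $X_j$ into copies of $C_j$. The subgroup $X_\tau+X_{\tau'}$ lies in the sum of at most $\lambda$ of these copies.

The sum of the remaining copies in $X_i$ has a summand $L\cong C_i^2$ fixed pointwise by $\tau$ and $\tau'$. For $i=\infty$, this holds because $\tau-1$ and $\tau'-1$ have bounded image. For finite $i$, choose four of the remaining generators with the same images under $\tau-1$ and under $\tau'-1$, and take two disjoint differences.

The summand $L$ has a complement in $A$ containing $X_\tau+X_{\tau'}$. An automorphism of order 3 of $L$, extended by the identity on this complement, commutes with $\tau$ and $\tau'$. So $(*)$ fails.

Suppose $\lambda\ge\kappa_i$. Choose $\tau$ of type $m$ that preserves $X_m$, fixes the other $X_j$ pointwise, and has $X_\tau$ of rank $\lambda$. Let $e$ be the projection onto $X_\tau$ along $A_\tau$. Define a square-zero endomorphism $h$ as follows.

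* If $i<m$, project onto $X_i$ and then embed $X_i$ in $X_\tau$.
* If $i>m$, apply $e$ and then map $X_\tau$ onto $V_i$.

Put $\tau'=(1+h)\tau(1-h)$. The projection associated with $\tau'$ is $e\mp h$.

Suppose $\rho$ has type $i$ and commutes with $\tau$ and $\tau'$. Then it commutes with $e$ and $h$. It is trivial on $X_\tau$, since $X_\rho$ and $X_\tau$ have no common nonzero summand. Therefore

$$h(\rho-1)=(\rho-1)h=0.$$

If $i<m$, the $X_i$-component of $\rho-1$ is zero. If $i>m$, then $\rho$ fixes $V_i$ pointwise. Either way $\rho$ acts trivially on $V_i$, a contradiction. This proves the claim.

*Step 3: second-order logic.* Choose $m$ with $\kappa_m$ maximal, so that $|V_m|=\kappa_m=|A|$.

An $r$-ary relation on $V_m$ is the set of images of a fixed independent $r$-tuple under a set of at most $\kappa_m$ endomorphisms. By Lemma 16 and Shelah's theorem, we can therefore quantify in $G$ over all relations on $V_m$. The formulas supplied for $\kappa_m$ and $\kappa_m'$ can be combined into one by using an extra parameter.

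By Step 2, for each infinite $\kappa_i$ we can express that a subset of $V_m$ has cardinality at least $\kappa_i$, and hence that it has cardinality exactly $\kappa_i$. In particular, $\kappa_m'$ is also maximal.

Given subsets of these cardinalities, it is a second-order condition that an operation on the set $V_m$ makes it a direct sum of $\kappa_i$ copies of $C_i$ for each $i$. The finite multiplicities are written explicitly into this condition, and they are the same for $A'$ by Step 1.

Every second-order sentence about $A$ thus translates into a first-order sentence about $G$, and the same translation works for $A'$ and $G'$. ∎

## 4. Proof of Theorem 1

The "if" directions are immediate, since $\operatorname{Aut}A$ is the definable group of units of $\operatorname{End}A$.

Suppose $G\equiv G'$. By Lemma 12, the basic subgroups of $A$ and $A'$ are both unbounded or both bounded.

If they are unbounded, Corollary 7 and Proposition 10 give $\operatorname{End}A\equiv\operatorname{End}A'$. If moreover $G\cong G'$, they give $\operatorname{End}A\cong\operatorname{End}A'$. Then $A\cong A'$ by the Baer–Kaplansky theorem.

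If they are bounded, Lemma 13 shows that $A$ and $A'$ both have finite rank or both have infinite rank. In finite rank, Proposition 15 gives $A\cong A'$, which proves both parts. In infinite rank, Proposition 17 gives (b) and shows that $A$ and $A'$ are second-order equivalent. Endomorphisms are binary relations, so $\operatorname{End}A\equiv\operatorname{End}A'$. This proves (a). ∎
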